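\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of double series for Schur partitions]{A classification of double series for Schur's partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews, Bringmann, and Mahlburg found a double series for Schur's partitions with modulus $3$, and left the larger moduli open. We prove that the two-parameter generating function for modulus $d$ and residue $r$ is a double series of Andrews--Gordon type if and only if $d/r$ is $3$, $4$, or $6$, and that the series is then unique. For all other pairs $(d,r)$, even a finite linear combination of double series of the standard shape is impossible. We also settle the existence question for Schur-type partitions supported on any three residue classes. The proofs use staircases, poles and expansions at roots of unity, and recurrences.
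\end{abstract}

\maketitle

\section{Introduction and statement of results}

We write $|\lambda|$ and $\ell(\lambda)$ for the size and the length of a partition $\lambda_1\geq\lambda_2\geq\cdots$. For integers $1\leq r<\frac d2$, let $\mathcal S_{d,r}$ consist of the partitions into parts congruent to $0$ or $\pm r$ modulo $d$ such that $\lambda_i-\lambda_{i+1}\geq d$, where equality is forbidden if $d\mid\lambda_i$. Set
\[
f_{d,r}(x)=f_{d,r}(x;q):=\sum_{\lambda\in\mathcal S_{d,r}}x^{\ell(\lambda)}q^{|\lambda|}.
\]
The theorem of Schur \cite{Sch26} and Gleissberg \cite{Gle28} is the evaluation $f_{d,r}(1)=(-q^r,-q^{d-r};q^d)_\infty$; see also \cite{BM13}. For the classical modulus, Andrews, Bringmann, and Mahlburg (Theorem 1.1 of \cite{ABM15}) proved that
\begin{equation}\label{E:d3}
f_{3,1}(x)=\sum_{m,n\geq0}\frac{(-1)^nx^{m+2n}q^{(m+3n)^2+\binom m2}}{(q;q)_m(q^6;q^6)_n}.
\end{equation}
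In their closing section they raised the problem of the moduli $d\geq4$, for which they obtained only triple series. Triple series for these partitions go back to Alladi and Gordon \cite{AG93,AG95}. Further ones, for $d=3$, were later found by Kur\c{s}ung\"oz \cite{Kur21} and by Andrews, Chern, and Li \cite{ACL22}.

Our first result supplies double series for two more moduli.

\begin{theorem}\label{T:new}
The following identities hold:
\begin{align}
f_{4,1}(x)&=\sum_{m,n\geq0}\frac{x^{m+n}q^{2(m+n)^2+2n^2-m}}{(q^2;q^2)_m(q^4;q^4)_n},\label{E:d4}\\
f_{6,1}(x)&=\sum_{m,n\geq0}\frac{x^{m+n}q^{6\binom{m+n}2+m}(-q^3)^{\binom{n+1}2}}{(q^2;q^2)_m(-q^3;-q^3)_n}.\label{E:d6}
\end{align}
\end{theorem}

\begin{remark*}
At $x=1$ the right side of \eqref{E:d4} equals $(-q;q^2)_\infty$, a special case of an identity in Section 3.2 of Cao and Wang \cite{CW23}. Taking $x=1$ and $q\mapsto-q$ in \eqref{E:d6} gives
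\[
\sum_{m,n\geq0}\frac{(-1)^mq^{6\binom{m+n}2+3\binom{n+1}2+m}}{(q^2;q^2)_m(q^3;q^3)_n}=(q,q^5;q^6)_\infty.
\]
\end{remark*}

Theorem \ref{T:new} follows from the staircase argument of \cite{ABM15} after regrouping an infinite product. The main point of this paper is that there are no other examples. We prove this in a wide class of series. A \emph{monomial} is an expression $\pm q^k$ with $k\in\Q$. A \emph{double series} is an expression
\begin{equation}\label{E:D}
D(x)=C(q)\sum_{m,n\geq0}\frac{x^{\alpha m+\beta n}\,g_1^m\,g_2^n\,\gamma_1^{\binom m2}\gamma^{mn}\gamma_2^{\binom n2}}{(w_1;p_1)_m\,(w_2;p_2)_n}.
\end{equation}
Here the \emph{weights} $\alpha,\beta$ are arbitrary integers, and $C(q)$ is any nonzero Laurent series in a fractional power of $q$. The remaining parameters are monomials, and $w_i,p_i$ have positive exponents. We require that the sum giving each coefficient of $x$ converge as a formal Laurent series. This class contains the two-fold case of the series proposed by Andrews for linked partition ideals (Conjecture 1.1 of \cite{CL20}). We call $D$ \emph{standard} if $\alpha,\beta>0$ and $w_i=p_i$, as in \eqref{E:d3}--\eqref{E:d6}. Two double series are regarded as the same if their parameters agree after possibly interchanging $m$ and $n$.

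\begin{theorem}\label{T:main}
The function $f_{d,r}(x)$ is a double series if and only if $\frac dr\in\{3,4,6\}$. In these cases the double series is unique, and is obtained from \eqref{E:d3}, \eqref{E:d4}, or \eqref{E:d6} by $q\mapsto q^r$.
\end{theorem}

\begin{remark*}
A single summation of the shape \eqref{E:D} never suffices (see Section \ref{S:one}), and the triple series \eqref{E:triple} exists for all $(d,r)$ and involves no minus signs. The least number of summations is therefore two if $\frac dr\in\{3,4,6\}$, and three otherwise. If minus signs are forbidden, it is two for $d=4r$ and three otherwise. In particular, the positive triple series for $f_{3,1}$ in \cite{AG95,Kur21} have as few summations as possible.
\end{remark*}

\begin{remark*}
It is essential that \eqref{E:D} has no $q$-factorial in the numerator. Indeed, Lemma \ref{L:stair} and the $q$-binomial theorem give, for all $(d,r)$,
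\[
f_{d,r}(x)=\sum_{m,n\geq0}\frac{x^{m+n}q^{d\binom{m+n}2+rm+(d-r)n}(-q^r;q^d)_n}{(q^d;q^d)_m(q^d;q^d)_n}.
\]
\end{remark*}

Identities of Rogers--Ramanujan type often involve a sum of several multiple series. Our next result shows that this extra freedom does not help.

\begin{theorem}\label{T:sums}
If $\frac dr\notin\{3,4,6\}$, then $f_{d,r}(x)$ is not a finite sum $\sum_ix^{k_i}D_i(x)$ with $k_i\in\Z$ and standard double series $D_i$.
\end{theorem}

The proof explains the list $3,4,6$. It shows that $2\cos\left(\frac{2\pi r}d\right)$ must be an integer, which is the condition of the crystallographic restriction.

We deduce Theorem \ref{T:main} from a statement about any three residue classes. Let $a<b$ and $c$ be distinct integers in $[1,d]$. Consider the partitions into parts congruent to $a$, $b$, or $c$ modulo $d$ such that $\lambda_i-\lambda_{i+1}\geq d$, where equality is forbidden if $\lambda_i\equiv c\pmod d$. Denote their generating function by $f_{d;a,b,c}(x)$. Thus $f_{d,r}=f_{d;r,d-r,d}$. The case $c=a+b$ is the Alladi--Gordon extension of Schur's theorem \cite{AG93}, for which $f_{d;a,b,c}(1)=(-q^a,-q^b;q^d)_\infty$.

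\begin{theorem}\label{T:general}
The function $f_{d;a,b,c}(x)$ is a double series if and only if $(a,b,c)$ is of one of the following types:
\begin{enumerate}
\item[(I)] $\{a,b\}\equiv\{c+\frac d3,c-\frac d3\}\pmod d$;
\item[(II)] $b=a+\frac d2$;
\item[(III)] $\{a,b\}\equiv\{c+\frac d6,c-\frac d6\}\pmod d$.
\end{enumerate}
The series are given by \eqref{E:I}, \eqref{E:II}, and \eqref{E:III}, respectively. If $c=a+b$, then they are the only double series for $f_{d;a,b,c}(x)$.
\end{theorem}

The triple $(r,d-r,d)$ has type I, II, or III exactly when $\frac dr$ is $3$, $4$, or $6$, respectively. Hence Theorem \ref{T:general} contains Theorems \ref{T:new} and \ref{T:main}.

The paper is organized as follows. Section \ref{S:q} fixes notation and gives two elementary lemmas. In Section \ref{S:comb} we construct the double series. The converse and the uniqueness in Theorem \ref{T:general} are proved in Section \ref{S:pos} for positive weights, and Section \ref{S:neg} excludes all other weights. Section \ref{S:sums} contains the proof of Theorem \ref{T:sums}, and Section \ref{S:questions} lists some open problems.

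\section{Basic $q$-series and roots of unity}\label{S:q}

We use the notation $(z;q)_n:=\prod_{0\leq k<n}(1-zq^k)$ and $(z_1,z_2;q)_n:=(z_1;q)_n(z_2;q)_n$. Euler's expansions (Corollary 2.2 of \cite{And98}) and the logarithm of the product give
\begin{equation}\label{E:Euler}
\begin{gathered}
\frac1{(z;q)_\infty}=\sum_{n\geq0}\frac{z^n}{(q;q)_n}=\exp\left(\sum_{k\geq1}\frac{z^k}{k(1-q^k)}\right),\\
(-z;q)_\infty=\sum_{n\geq0}\frac{z^nq^{\binom n2}}{(q;q)_n}.
\end{gathered}
\end{equation}
For $j\in\Z$ put $[j]_y:=\frac{1-y^j}{1-y}$, a Laurent polynomial with $|j|$ terms. The order of a Laurent series at $q=0$ is denoted by $\ord$, and $O(q^k)$ stands for a series of order at least $k$.

Replacing $q$ by $q^k$ multiplies $d,a,b,c$ by $k$ and does not affect any of our statements. \emph{We therefore assume that all powers of $q$ in \eqref{E:D} are integral.} We write
\[
A_i:=\ord p_i,\qquad B_i:=\ord w_i,\qquad L_i:=\ord\gamma_i,\qquad K:=\ord\gamma.
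\]
Let $M(m,n)$ be the monomial in the numerator of \eqref{E:D}, without the power of $x$. Then $\omega(m,n):=\ord M(m,n)$ is a polynomial of degree at most two with rational coefficients, and $\omega(0,0)=0$. We call a monomial \emph{positive} or \emph{negative} according to its sign, and we repeatedly use the following observation:
\begin{equation}\label{E:mono}
\begin{gathered}
\text{if $\eta$ is a root of unity of order $k$, then a monomial}\\
\text{that equals $1$ at both $q=\eta$ and $q=\eta^2$ is a power of $q^k$.}
\end{gathered}
\end{equation}
We also fix a $\C(q)$-linear map $\pr\colon\C((q))\to\C(q)$ with $\pr(1)=1$.

\begin{lemma}\label{L:irrational}
If $s(n)$ is a nonzero periodic sequence of integers, then the product $\prod_{n\geq1}(1-q^n)^{s(n)}$ is not a rational function.
\end{lemma}

\begin{proof}
The product has no zeros or poles in $|q|<1$. If it were rational, the coefficients $\sum_{k\mid n}ks(k)$ of its logarithmic derivative would therefore be bounded. By M\"obius inversion, $|ns(n)|$ would be at most a constant times the number of divisors of $n$. Then $s(n)=0$ for all large $n$, a contradiction.
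\end{proof}

We call $\rho_1\eta_1+\rho_2\eta_2$ a \emph{two-term number} if the $\rho_i$ are rational and the $\eta_i$ are roots of unity.

\begin{lemma}\label{L:twoterm}
Let $\xi$ be a root of unity, and put $y:=\xi+\xi^{-1}$. If both $1+y$ and $1-y$ are two-term numbers, then $y\in\Z$.
\end{lemma}

\begin{proof}
Let $\tr$ denote the average of the conjugates of an algebraic number. For a root of unity $\eta$ of order $k$, we have $\tr\eta=\frac{\mu(k)}{\varphi(k)}$, with the M\"obius and Euler functions. Thus $|\tr\eta|$ is $1$ for $k=1,2$, is $\frac12$ for $k=3,6$, is $\frac14$ for $k=5,10$, and is less than $\frac14$ otherwise. We claim that a real irrational two-term number $z=\rho_1\eta_1+\rho_2\eta_2$ satisfies
\begin{equation}\label{E:trace}
4(\tr z)^2<\tr\left(z^2\right).
\end{equation}

Such a $z$ has $\rho_1\rho_2\neq0$ and $\eta_1\neq\pm\eta_2$. Suppose that $\eta_1^6=1$. Since $z$ is real, $\eta_2-\overline\eta_2\in\Q\sqrt{-3}$. Its square is an integer in $[-4,0]$, so it is $0$ or $-3$, and $\eta_2^6=1$. But then $z\in\Q(\sqrt{-3})$ is rational. By this and symmetry, $|\tr\eta_i|\leq\frac14$ for $i=1,2$. Since $|\tr(\eta_1\overline\eta_2)|\leq\frac12$, we obtain
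\[
\tr\left(z^2\right)=\tr(z\overline z)\geq\rho_1^2+\rho_2^2-|\rho_1\rho_2|\geq\tfrac14(|\rho_1|+|\rho_2|)^2\geq4(\tr z)^2.
\]
If the last inequality is an equality, then both $\eta_i$ are tenth roots of unity. In that case $|\tr(\eta_1\overline\eta_2)|=\frac14$, and the first inequality is strict. This proves \eqref{E:trace}.

If $y\notin\Z$, then $y$ is irrational, and $\tr(y^2)=2+2\tr(\xi^2)\leq3$. Choose the sign so that $\sigma:=\tr(\pm y)\geq0$. Then $z=1\pm y$ has $\tr(z^2)\leq4+2\sigma\leq4(1+\sigma)^2=4(\tr z)^2$, which contradicts \eqref{E:trace}.
\end{proof}

\section{Combinatorial arguments}\label{S:comb}

From now on we write $f=f_{d;a,b,c}$ and
\[
f(x)=\sum_{N\geq0}u_Nx^N,\qquad H(z)=\sum_{N\geq0}h_Nz^N:=\frac{(-zq^c;q^d)_\infty}{(zq^a,zq^b;q^d)_\infty}.
\]
The next lemma is the usual removal of a staircase, as in Section 3 of \cite{ABM15}.

\begin{lemma}\label{L:stair}
For $N\geq0$ we have $u_N=q^{d\binom N2}h_N$.
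\end{lemma}

\begin{proof}
Subtract $d(N-i)$ from the $i$-th part of a partition with $N$ parts. This is a bijection from the partitions counted by $u_N$ to the partitions into $N$ parts congruent to $a,b,c$ modulo $d$ in which no part congruent to $c$ is repeated. The latter are counted by $h_N$.
\end{proof}

Expanding the three products in $H$ separately gives the Alladi--Gordon triple series
\begin{equation}\label{E:triple}
f(x)=\sum_{i,j,k\geq0}\frac{x^{i+j+k}q^{d\binom{i+j+k}2+d\binom k2+ai+bj+ck}}{(q^d;q^d)_i(q^d;q^d)_j(q^d;q^d)_k}.
\end{equation}

\subsection{Construction of the double series}
For each of the three types we write $H$ as a quotient of two products, and then apply \eqref{E:Euler} and Lemma \ref{L:stair}.

For type I, put $a_0:=\min(a,b,c)$. Multiplying the numerator and denominator of $H$ by $(zq^c;q^d)_\infty$ gives $H(z)=(z^2q^{2c};q^{2d})_\infty/(zq^{a_0};q^{d/3})_\infty$. Hence
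\begin{equation}\label{E:I}
f(x)=\sum_{m,n\geq0}\frac{(-1)^nx^{m+2n}q^{d\binom{m+2n}2+2d\binom n2+a_0m+2cn}}{(q^{d/3};q^{d/3})_m(q^{2d};q^{2d})_n}.
\end{equation}

For type II, the denominator of $H$ is $(zq^a;q^{d/2})_\infty$. Hence
\begin{equation}\label{E:II}
f(x)=\sum_{m,n\geq0}\frac{x^{m+n}q^{d\binom{m+n}2+d\binom n2+am+cn}}{(q^{d/2};q^{d/2})_m(q^d;q^d)_n}.
\end{equation}

For type III, choose $c'\in[1,d]$ with $c'\equiv c+\frac d2\pmod d$. Then $a,b,c'$ are equally spaced modulo $d$. Put $a_0:=\min(a,b,c')$ and $p:=-q^{d/2}$. Let $g:=q^c$ if $c<c'$, and $g:=-q^{c'}$ otherwise. Then $(-zq^c,zq^{c'};q^d)_\infty=(-zg;p)_\infty$, so that $H(z)=(-zg;p)_\infty/(zq^{a_0};q^{d/3})_\infty$. Hence
\begin{equation}\label{E:III}
f(x)=\sum_{m,n\geq0}\frac{x^{m+n}q^{d\binom{m+n}2+a_0m}g^np^{\binom n2}}{(q^{d/3};q^{d/3})_m(p;p)_n}.
\end{equation}
This proves the existence statement of Theorem \ref{T:general}, and with it Theorem \ref{T:new}.

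\begin{remark*}
Uniqueness can fail if $c\neq a+b$. For $(d;a,b,c)=(6;1,3,2)$, the function $H$ equals both $(-zq^2;-q^3)_\infty/(zq;q^2)_\infty$ and $(zq^{-1};-q^3)_\infty/(zq^{-1};q^2)_\infty$.
\end{remark*}

\subsection{Poles of the coefficients}
Put $\pi_k(q):=q^{ka}+q^{kb}-(-q^c)^k$. By \eqref{E:Euler},
\begin{equation}\label{E:logH}
\log H(z)=\sum_{k\geq1}\frac{\pi_k(q)z^k}{k(1-q^{dk})}.
\end{equation}
By \eqref{E:triple} and the multinomial theorem,
\begin{equation}\label{E:P}
P_N:=(q^d;q^d)_Nh_N\in\Z[q],\qquad P_N(\eta)=\pi_1(\eta)^N\quad\text{if }\eta^d=1.
\end{equation}
In particular,
\begin{equation}\label{E:at1}
\lim_{q\to1}(1-q)^Nu_N=\frac{3^N}{d^NN!}.
\end{equation}
Set $\zeta:=e^{\pi i/d}$ and $\xi:=\zeta^2$. Since $2h_2=h_1^2+\pi_2/(1-q^{2d})$, we also have
\begin{equation}\label{E:atzeta}
\lim_{q\to\zeta}\left|(1-q^{2d})u_2\right|=\tfrac12\left|\xi^a+\xi^b-\xi^c\right|.
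\end{equation}
For type I the right side equals $1$.

\section{Analytic arguments I: Positive weights}\label{S:pos}

In this section we suppose that $f=D$ with $\alpha,\beta>0$. The constant term gives $C=1$, and since $u_1\neq0$ we may assume that $\alpha=1$. Let $T$ be the set of positive integers congruent to $a$, $b$, or $c$ modulo $d$, so that $u_1=\sum_{k\in T}q^k$. We abbreviate
\[
X:=g_1^2\gamma_1,\qquad Y:=g_1g_2\gamma,\qquad Z:=g_2^2\gamma_2.
\]

\subsection{The case $\beta\geq2$}\label{S:one}
Here $u_1=g_1/(1-w_1)$, so $T$ is an arithmetic progression. The triple is therefore of type I, with $g_1=q^{a_0}$ and $w_1=t:=q^{d/3}$. We show that $D$ is \eqref{E:I}. Comparing coefficients of $x^2$ gives
\begin{equation}\label{E:u2I}
\frac{q^{d+2a_0}}{(1-t)(1-t^2)}-\frac{q^{d+2c}}{1-t^6}=\frac X{(1-t)(1-tp_1)}+\frac{g_2}{1-w_2},
\end{equation}
where the last term is absent if $\beta\geq3$. The double pole at $q=1$ forces $p_1=t$. The left side has a pole at $\zeta$, which can only come from the last term. Hence $\beta=2$. The same argument shows that $f$ is never a single series.

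The absolute values of the residues at $\zeta$ give $B_2=2d$, and $w_2(\zeta)=1$ then gives $w_2=t^6$. Now \eqref{E:u2I} reads
\[
\frac{g_2+q^{d+2c}}{1-t^6}=\frac{q^{d+2a_0}-X}{(1-t)(1-t^2)}.
\]
The right side is regular at $\zeta$ and $\zeta^2$. By \eqref{E:mono}, $g_2=-q^{d+2c}t^{6j}$ for some $j$, so the left side is a Laurent polynomial. The right side has a pole at $q=1$ unless it vanishes. Thus both sides vanish, and $\gamma_1$ and $g_2$ are as in \eqref{E:I}. In $u_3$ only the term $(m,n)=(1,1)$ is still unknown, and it determines $\gamma$. After that, the term $(0,2)$ in $u_4$ determines $\gamma_2$ and $p_2$.

\subsection{The case $\beta=1$}\label{S:two}
We may assume that $B_1\leq B_2$. The first two coefficients of $D$ are
\begin{align}
u_1&=\frac{g_1}{1-w_1}+\frac{g_2}{1-w_2},\notag\\
u_2&=\frac X{(1-w_1)(1-w_1p_1)}+\frac Y{(1-w_1)(1-w_2)}+\frac Z{(1-w_2)(1-w_2p_2)}.\label{E:u2}
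\end{align}
The series $g_i/(1-w_i)$ has coefficients $\pm1$ on a progression $T_i$ with difference $B_i$, and vanishes elsewhere. Reducing modulo $2$ shows that $T$ is the symmetric difference of $T_1$ and $T_2$. The same then holds for the periodic extensions $\overline T,\overline T_1,\overline T_2$ of these sets to $\Z$.

\begin{lemma}\label{L:config}
One of the following holds:
\begin{enumerate}
\item[(a)] the triple has type I, and $(B_1,B_2)$ is $(\frac{2d}3,\frac{2d}3)$ or $(\frac d6,\frac d3)$;
\item[(b)] $(B_1,B_2)=(\frac d2,d)$, and $\overline T_1,\overline T_2$ are disjoint;
\item[(c)] $(B_1,B_2)=(\frac d4,d)$, and $\overline T_1,\overline T_2$ meet;
\item[(d)] $(B_1,B_2)=(\frac d3,\frac d2)$, and $\overline T_1,\overline T_2$ meet.
\end{enumerate}
\end{lemma}

\begin{proof}
If $B_1=B_2$, then the sequence of gaps of $\overline T$ has periods $2$ and $3$. It is therefore constant, which is the first case of (a).

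Suppose that $B_1<B_2$, and let $L$ be their least common multiple. We claim that $L$ is the least period of $\overline T$. If $\overline T_1$ and $\overline T_2$ meet, their intersection is a class modulo $L$. The Fourier coefficient of the indicator function of $\overline T$ at frequency $\frac1L$ then has absolute value $\frac2L$ or $\frac1L$, so $L$ divides every period. If they are disjoint, the coefficient at frequency $\frac1{B_2}$ is nonzero. Every period of $\overline T$ then preserves $\overline T_2$, and so also $\overline T_1$. This proves the claim.

Hence either $L=d$ and $\overline T$ has three points per period, or $L=\frac d3$ and it has one. The integers $l_i:=L/B_i$ are coprime, with $l_1>l_2$. The number of points per period is $l_1+l_2$ in the disjoint case, and $l_1+l_2-2$ otherwise. The solutions are those listed.
\end{proof}

\begin{lemma}\label{L:AB}
We have $A_1=B_1$ and $A_2=B_2$.
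\end{lemma}

\begin{proof}
Suppose not. For a large prime $\ell$, let $j_i\in[1,\ell]$ satisfy $\ell\mid B_i+(j_i-1)A_i$. We have $j_i=\ell$ only if $A_i=B_i$, so $j:=\min(j_1,j_2)<\ell$. Call a root of unity \emph{special} if $\ell$ divides its order. By \eqref{E:P}, $u_j$ has no special poles. A binomial $1\pm q^k$ has special zeros exactly when $\ell\mid k$. Thus, among the terms of $D$ with $m+n=j$, only $(j,0)$ and $(0,j)$ can have special poles, and at least one of them does. It follows that $1-w_1p_1^{j-1}$ and $1-w_2p_2^{j-1}$ have the same nonempty set of special zeros.

This set determines the binomial. Indeed, the largest order of a zero is $k$ for $1-q^k$ and $2k$ for $1+q^k$, while $1-q^{2k}$ has zeros of order $k$ and $1+q^k$ does not. Hence $B_1+(j-1)A_1=B_2+(j-1)A_2$. Since $j\to\infty$ with $\ell$, we get $A_1=A_2=:A$ and $B_1=B_2=:B$. By Lemma \ref{L:config}, $B=\frac{2d}3$. Now \eqref{E:at1} and \eqref{E:u2} give
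\[
\frac2{B^2}=\frac{\delta_1+\delta_2}{B(B+A)}+\frac\delta{B^2}\qquad\text{with }\delta,\delta_1,\delta_2\in\{0,\pm1\}.
\]
The only solution with $A>0$ is $A=B$, a contradiction.
\end{proof}

Thus $p_i=\pm w_i$. In case (a), none of $B_i,2B_i$ is a multiple of $d$. So \eqref{E:u2} is regular at $\zeta$, contrary to \eqref{E:atzeta}, and this case does not occur.

In the other cases put $k_i:=d/B_i$, so that $(k_1,k_2)$ is $(2,1)$, $(4,1)$, or $(3,2)$. By \eqref{E:at1},
\begin{equation}\label{E:binom}
3^N=\sum_{m+n=N}\delta_{m,n}\binom Nmk_1^mk_2^n.
\end{equation}
Here $\delta_{m,n}=\pm1$ if all factors of $(w_1;p_1)_m(w_2;p_2)_n$ vanish at $q=1$, and $\delta_{m,n}=0$ otherwise. If $w_1$ or $p_1$ were negative, only $m\leq1$ would contribute. This is impossible for large $N$, because $k_2\leq2$. Hence $w_1=p_1=q^{B_1}$.

\emph{Cases (b) and (c).} If $w_2$ or $p_2$ were negative, then the right side of \eqref{E:binom} would be even for $N\geq2$. Hence $w_2=p_2=q^d$. Only the last term of \eqref{E:u2} has a pole at $\zeta$, and \eqref{E:atzeta} gives $|\xi^a+\xi^b-\xi^c|=1$. Four unit vectors with sum zero form two opposite pairs, so two of $\xi^a,\xi^b,-\xi^c$ are opposite. As $\xi^c\neq\xi^a,\xi^b$, this means that $\xi^a=-\xi^b$. The triple has type II.

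\emph{Case (d).} Taking $N=1$ in \eqref{E:binom} shows that $w_2=-q^{d/2}$. The set $\overline T$ consists of the classes $j$ and $j\pm\frac d6$ for some $j$. The right side of \eqref{E:atzeta} is $0$ if $c\equiv j\pmod d$, and $1$ otherwise. By \eqref{E:u2}, the left side is $0$ if $p_2=w_2$, and $\sqrt2$ if $p_2=-w_2$. Therefore $p_2=w_2$ and $c\equiv j$, so the triple has type III.

This proves the ``only if'' part of Theorem \ref{T:general} for positive weights.

\subsection{Uniqueness for $\beta=1$}
Assume that $c=a+b$. In cases (b)--(d) the $w_i$ and $p_i$ are known, so it remains to find $g_1$, $g_2$, $X$, $Y$, and $Z$.

\emph{Case (b).} Put $t:=q^{d/2}$. The class $\overline T_1$ must contain $a$ and $b$, so $g_1=q^a$ and $g_2=q^c$. The values of $X,Y,Z$ in \eqref{E:II} are $X_0=q^{d+2a}$, $Y_0=q^{d+a+c}$, and $Z_0=q^{2d+2c}$. By \eqref{E:u2},
\[
X+Y=X_0+Y_0+(Z_0-Z)\frac{1-t}{1-t^4}.
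\]
By \eqref{E:mono} with $\eta=\zeta$, we have $Z=Z_0t^{4j}$, and the last term is $Z_0(1-t)[j]_{t^4}$. This has $2|j|$ terms, and its negative terms cannot cancel $X_0$ or $Y_0$. For $j>0$ their exponents are too large. For $j<0$ their exponents are congruent to $2c$ modulo $2d$, while $d+2a$ and $d+a+c$ are not, because $c\not\equiv a,b\pmod d$. Hence $j=0$ and $\{X,Y\}=\{X_0,Y_0\}$.

Suppose that $X=Y_0$ and $Y=X_0$. After division by $q^{3d+3a}$, the monomials $M(3,0)$, $M(2,1)$, $M(1,2)$, $M(0,3)$ are then $q^{3b},1,q^d,q^{3d+3b}$. In \eqref{E:II} they are $1,q^b,q^{d+2b},q^{3d+3b}$. The denominators are polynomials in $t$, and $\frac d2<b<d$. So $q^{3d+3a+b}$ occurs in $u_3$ but not in the coefficient of $x^3$ in $D$. This contradiction shows that $D$ is \eqref{E:II}.

\emph{Case (c).} Here $c\equiv a\pm\frac d4\pmod d$, which forces $(a,b,c)=(\frac d4,\frac{3d}4,d)$. Put $t:=q^{d/4}$. Since $0\notin T\cup\overline T_2$, we have $0\notin T_1$, and thus $g_1=t$ and $g_2=-t^2$. Comparing \eqref{E:u2} with \eqref{E:d4} gives
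\[
X(1+t^2)+Y=t^6-t^7+t^8+(t^{16}-Z)\frac{1-t}{1-t^8}.
\]
As before $Z=t^{16+8j}$, and the last term is $t^{16}(1-t)[j]_{t^8}$. The right side has at least five terms unless $j\in\{0,-1\}$. For $j=-1$ it is $t^6-t^7+t^9$, which is not of the form $X(1+t^2)+Y$. So $j=0$, $X=t^6$, and $Y=-t^7$. The coefficient of $x^3$ in $D$ is then
\[
\frac{t^{15}}{(t;t)_3}-\frac{t^{16}}{(t;t)_2(1-t^4)}+O\left(t^{25}\right).
\]
Here $t^{22}$ has coefficient $8-6=2$, whereas in $u_3$ it has coefficient $3$. Thus case (c) does not occur.

\emph{Case (d).} Type III and $c=a+b$ force $(a,b,c)=(\frac d6,\frac{5d}6,d)$. Put $t:=q^{d/6}$. We have $-\frac d6\notin T\cup\overline T_2$ and $0\notin T\cup\overline T_1$, so $T_1$ and $T_2$ consist of positive integers. Thus $g_1=t$ and $g_2=-t^3$. Comparing \eqref{E:u2} with \eqref{E:d6} gives
\[
Y=-t^{10}+(t^8-X)\frac{1+t^3}{1-t^4}-(t^{15}+Z)\frac{1-t^2}{1-t^6}.
\]
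Regularity at $q=1$ and $q=\zeta^3$ shows that $X=t^{8+4k}$. Regularity at $q=\zeta^2$ and $q=\zeta^4$ shows that $Z=-t^{15+6j}$. Hence
\[
Y=-t^{10}+t^8(1+t^3)[k]_{t^4}-t^{15}(1-t^2)[j]_{t^6}.
\]
The even part of the right side, as a function of $t$, is $-t^{10}+t^8[k]_{t^4}$, which has $1+|k|$ terms. Since $Y$ is a monomial, $k=0$, and then $j=0$. So $D$ is \eqref{E:III}.

\section{Analytic arguments II: Nonpositive weights}\label{S:neg}

To finish the proof of Theorem \ref{T:general}, we show that $f=D$ is impossible if a weight is zero or negative. The coefficients of $D$ are now infinite sums, so we cannot read off their poles term by term. We use the behavior of $h_N$ for large $N$ instead.

\begin{lemma}\label{L:asym}
There are nonzero $\mu,\nu\in\C((q))$ with $\nu/\mu\notin\C(q)$, and a constant $k_0$, such that
\[
h_N=\mu q^{aN}+\nu q^{bN}+O\left(q^{(a+d)N-k_0}\right).
\]
\end{lemma}

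\begin{proof}
Write $J(z)=\sum_j\kappa_jz^j:=(1-zq^a)(1-zq^b)H(z)$. By \eqref{E:Euler}, the difference $\ord\kappa_j-(a+d)j$ is bounded below. We have
\[
h_N=\sum_{j\leq N}\kappa_j\frac{q^{a(N-j+1)}-q^{b(N-j+1)}}{q^a-q^b}.
\]
Since $b<a+d$, extending the sum to all $j$ introduces an error of the stated size. This gives the formula with
\[
\mu=\frac{J(q^{-a})}{1-q^{b-a}}=\frac{(-q^{c-a};q^d)_\infty}{(q^d,q^{b-a};q^d)_\infty},\qquad
\nu=\frac{J(q^{-b})}{1-q^{a-b}}=\frac{(-q^{c-b};q^d)_\infty}{(q^d,q^{a-b};q^d)_\infty}.
\]
Now use $(-z;q^d)_\infty=(z^2;q^{2d})_\infty/(z;q^d)_\infty$. Up to a rational factor, $\nu/\mu$ is $\prod_{n\geq1}(1-q^n)^{s(n)}$. Here $s$ is the indicator function of the class $2(c-b)$ modulo $2d$, minus that of the different class $2(c-a)$, plus a function of period $d$. For $n\equiv2(c-b)\pmod{2d}$ we get $s(n)-s(n+d)\geq1$. So $s\neq0$, and Lemma \ref{L:irrational} applies.
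\end{proof}

Suppose that $f=D$ and that the weights are not both positive. Since $u_1\neq0$, we may assume that $\alpha\leq0<\beta$, and $\gcd(\alpha,\beta)=1$. Put
\[
v:=(\beta,-\alpha),\qquad\Lambda_1:=\beta L_1-\alpha K,\qquad\Lambda_2:=\beta K-\alpha L_2.
\]
Convergence of the constant term of $D$ means that
\begin{equation}\label{E:conv}
\omega(kv)=k\omega(v)+\binom k2(\beta\Lambda_1-\alpha\Lambda_2)\to\infty\qquad\text{as }k\to\infty.
\end{equation}
The following three cases cover all possibilities.

\subsection{The case $\Lambda_2>0$ or $\alpha=\Lambda_2=0$}
The coefficient of $x^{\beta n}$ in $D$ is the sum over the points $(0,n)+kv$ with $k\geq0$. If $\Lambda_2>0$, then for even $n$ we obtain
\begin{equation}\label{E:Psi}
u_{\beta n}=C_1(q)M(0,n)\Psi(q^n),
\end{equation}
where $C_1:=C/(w_2;p_2)_\infty$ and
\[
\Psi(y):=\sum_{k\geq0}\frac{M(kv)y^{k\Lambda_2}}{(w_1;p_1)_{k\beta}}\left(w_2p_2^{-k\alpha}y^{A_2};p_2\right)_\infty.
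\]
If $\alpha=\Lambda_2=0$, we absorb the sum over $k$ into $C_1$, and \eqref{E:Psi} holds with $\Psi(y):=(w_2y^{A_2};p_2)_\infty$. In both cases $\Psi(y)=1+\sum_{j\geq1}\psi_jy^j$. The $\psi_j$ are rational functions of $q$ by \eqref{E:Euler}, and their orders are bounded below by \eqref{E:conv}.

By Lemmas \ref{L:stair} and \ref{L:asym}, there are monomials $M_n$ such that
\[
\mu+\nu q^{(b-a)\beta n}+O\left(q^{d\beta n-k_0}\right)=C_1M_n\Psi(q^n)
\]
for even $n$. Letting $n\to\infty$ gives $C_1M_n\to\mu$. A sequence of monomials with a nonzero limit is eventually constant, so $C_1M_n=\mu$ for large even $n$. We may now compare the powers of $q^n$ one at a time. This gives $\psi_j=0$ for $0<j<(b-a)\beta$, and $\psi_{(b-a)\beta}=\nu/\mu$. But $\nu/\mu$ is not rational.

\subsection{The case $\alpha<0$ and $\Lambda_2\leq0$}
By \eqref{E:conv}, $\beta\Lambda_1\geq\alpha\Lambda_2\geq0$. The coefficient of $x^{\alpha m}$ in $D$ is the sum over the points $(m,0)+kv$ with $k\geq0$, and the $k$-th term has order
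\[
\omega(m,0)+\omega(kv)+k\Lambda_1m.
\]
If $\Lambda_1>0$ and $m$ is large, the least order occurs only for $k=0$. If $\Lambda_1=0$, then also $\Lambda_2=0$, and \eqref{E:conv} gives $\omega(kv)=k\omega(v)>0$ for $k\geq1$, with the same conclusion. Thus $D$ contains negative powers of $x$, and $f$ does not.

\subsection{The case $\alpha=0$ and $\Lambda_2<0$}
Here $\beta=1$ and $K<0$, and convergence forces $L_1>0$. The series
\[
G(y):=C(q)\sum_{m\geq0}\frac{g_1^m\gamma_1^{\binom m2}y^m}{(w_1;p_1)_m}
\]
therefore converges for every monomial $y$. Comparing coefficients of $y^m$ shows that
\begin{equation}\label{E:G}
G(y)=\frac{w_1}{p_1}G(p_1y)+g_1yG(\gamma_1y)+\left(1-\frac{w_1}{p_1}\right)C.
\end{equation}
The identity $f=D$ says that
\begin{equation}\label{E:R}
R_n:=G(\gamma^n)=(\text{a monomial})\cdot h_n\,(w_2;p_2)_n.
\end{equation}
In particular, $R_n$ is rational.

Let $F_k$ be the column vector with entries $\pr G(q^{-k})$ and $\pr G(-q^{-k})$. For even $n$, the first entry of $F_{|K|n}$ is $R_n$. By \eqref{E:G},
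\begin{equation}\label{E:Frec}
F_k=q^{B_1-A_1}\Xi_1F_{k-A_1}+q^{\ord g_1-k}\,\Xi_2F_{k-L_1}+F^*,
\end{equation}
where $F^*$ is a vector of rational functions independent of $k$, and
\[
\pm\Xi_1\in\left\{\begin{pmatrix}1&0\\0&1\end{pmatrix},\begin{pmatrix}0&1\\1&0\end{pmatrix}\right\},\qquad
\pm\Xi_2\in\left\{\begin{pmatrix}1&0\\0&-1\end{pmatrix},\begin{pmatrix}0&1\\-1&0\end{pmatrix}\right\}.
\]
Choose a nonzero polynomial $\Delta(q)$ that clears the denominators of $F^*$ and of the $F_k$ with $-\max(A_1,L_1)\leq k<0$. By \eqref{E:Frec}, the entries of $\Delta F_k$ are Laurent polynomials for all $k\geq0$. Consequently,
\begin{equation}\label{E:bounded}
\text{for even $n$, the pole order of $R_n$ at any fixed root of unity is bounded.}
\end{equation}
By \eqref{E:at1}, $h_n$ has a pole of order $n$ at $q=1$. So \eqref{E:R} and \eqref{E:bounded} force $w_2$ and $p_2$ to be positive, and then
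\begin{equation}\label{E:growth}
|R_n(1)|=\frac{3^n}{d^nn!}\prod_{j=0}^{n-1}(B_2+jA_2),\qquad\lim_{n\to\infty}|R_n(1)|^{1/n}=\frac{3A_2}d.
\end{equation}

We compute this growth rate in a second way. Write $\Delta F_k=\sum_{j\geq0}F_{k,j}(q-1)^j$. By \eqref{E:Frec}, the vector $F_{k,j}-\Xi_1F_{k-A_1,j}-\Xi_2F_{k-L_1,j}$ is a constant plus a combination of the $F_{k-A_1,i}$ and $F_{k-L_1,i}$ with $i<j$, whose coefficients are polynomials in $k$. By induction on $j$, the series $\sum_{k\geq0}F_{k,j}z^k$ is rational, and its poles are among the zeros of $(1-z)\chi(z)$, where
\[
\chi(z):=\det\left(I-z^{A_1}\Xi_1-z^{L_1}\Xi_2\right)\in\Z[z].
\]
If $A_1\neq L_1$, then the constant and leading coefficients of $\chi$ are $\pm1$. If $A_1=L_1$, then the nonzero eigenvalues of $\Xi_1+\Xi_2$ lie among $\pm2$, $\pm\sqrt2$, and $\pm1\pm i$. In either case, the reciprocal $\rho$ of each pole is an algebraic integer dividing $2$.

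Take $j$ to be the order of vanishing of $\Delta$ at $q=1$. For even $n$, the first entry of $F_{|K|n,j}$ is then a fixed nonzero multiple of $R_n(1)$. Hence $\sum_{n\text{ even}}R_n(1)z^n$ is rational, with poles among the numbers $\pm\rho^{-|K|}$. By \eqref{E:growth}, $(3A_2/d)^2=(\rho\overline\rho)^{|K|}$ for some $\rho$. This is an algebraic integer dividing a power of $2$, and so the rational number $3A_2/d$ is itself a power of $2$.

It follows that $p_2(\xi)$ is a primitive cube root of unity. Hence $(w_2;p_2)_n$ vanishes at $\xi$ to order at most $\frac n3+1$. If $\pi_1(\xi)\neq0$, then $h_n$ has a pole of order $n$ at $\xi$, by \eqref{E:P}. If $\pi_1(\xi)=0$, then the triple has type I. For even $n$, the term $(2j,\frac n2-j)$ of \eqref{E:I} has a pole of order $\frac n2-j+\lfloor\frac{2j}3\rfloor$ at $\xi$. This is largest only for $j=0$, so $h_n$ has a pole of order $\frac n2$. In both cases $R_n$ has a pole of order at least $\frac n6-1$, which contradicts \eqref{E:bounded}.

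This completes the proofs of Theorems \ref{T:general} and \ref{T:main}.

\section{Analytic arguments III: Sums of double series}\label{S:sums}

In a sum of several double series, any finite number of coefficients can be adjusted at will. To prove Theorem \ref{T:sums}, we therefore need an invariant that depends on the whole series. We obtain one by expanding at a root of unity. Expansions of this kind are familiar from the study of Nahm sums by Garoufalidis and Zagier \cite{GZ21}, and the exponential form in Lemma \ref{L:phase} is in the spirit of the admissible series of Kontsevich and Soibelman \cite{KS11}. We need only a formal version, which we prove directly.

Fix a root of unity $\eta$, and set $q=\eta e^{-\eps}$. This embeds $\C(q)[[x]]$ in $\C((\eps))[[x]]$. We call a series \emph{exponential} if it equals $e^{V/\eps}$ with $V\in x\C[[x,\eps]]$. Its \emph{phase} is $S:=V|_{\eps=0}\in x\C[[x]]$. Such a series is the product of $e^{S/\eps}$ and a unit of $\C[[x,\eps]]$.

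\subsection{Two lemmas on phases}

\begin{lemma}\label{L:indep}
If an exponential series is a finite $\C((\eps))[x,x^{-1}]$-linear combination of exponential series, then its phase is the phase of one of them.
\end{lemma}

\begin{proof}
Otherwise we collect equal phases and clear powers of $x$ and $\eps$. This gives a relation $\sum_iU_ie^{S_i/\eps}=0$ with distinct phases $S_i$ and nonzero $U_i\in\C[[x,\eps]]$. Choose such a relation with the fewest terms; there are at least two. Applying $\eps\frac{\partial}{\partial x}$ gives a relation with coefficients $\eps U_i'+S_i'U_i$. If we eliminate the first term between the two relations, then all remaining coefficients vanish by minimality. In particular,
\[
(S_2'-S_1')U_1U_2=\eps\left(U_1'U_2-U_1U_2'\right).
\]
The right side is divisible by a higher power of $\eps$ than the left side, a contradiction.
\end{proof}

\begin{lemma}\label{L:phase}
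A standard double series with $C=1$ is a finite $\C$-linear combination of exponential series. If the phase of one of these is nonzero, then its first nonzero coefficient is a two-term number.
\end{lemma}

\begin{proof}
We have $M(m,n)=M(m,n)|_{q=\eta}\cdot e^{-\eps\omega(m,n)}$. The first factor is periodic in $m$ and $n$, so it is a linear combination of functions $\chi_1^m\chi_2^n$ with roots of unity $\chi_1,\chi_2$. Let $\theta_i:=x_i\frac\partial{\partial x_i}$, and introduce
\[
\Phi_s:=e^{-s\eps\omega(\theta_1,\theta_2)}\frac1{(x_1;p_1)_\infty(x_2;p_2)_\infty},\qquad V_s:=\eps\log\Phi_s.
\]
The double series is then a linear combination of the series $\Phi_1$ evaluated at $x_1=\chi_1x^\alpha$ and $x_2=\chi_2x^\beta$.

Let $o_i$ be the order of the root of unity $p_i(\eta)$, and put $y_i:=x_i^{o_i}$. By \eqref{E:Euler}, $V_0\in\C[[x_1,x_2,\eps]]$, and
\[
V_0|_{\eps=0}=\sum_{i=1}^2\frac1{A_io_i^2}\sum_{j\geq1}\frac{y_i^j}{j^2}.
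\]
Let $\omega_2$ be the homogeneous quadratic part of $\omega$. The equation $\partial_s\Phi_s=-\eps\omega(\theta_1,\theta_2)\Phi_s$ becomes
\begin{equation}\label{E:flow}
\partial_sV_s=-\omega_2(\theta_1V_s,\theta_2V_s)-\eps\,\omega(\theta_1,\theta_2)V_s.
\end{equation}
Since $V_s$ has no constant term, \eqref{E:flow} is a linear differential equation for the coefficient of $x_1^mx_2^n$, whose inhomogeneous term involves only coefficients of lower degree. By induction on $m+n$, all coefficients lie in $\C[s][[\eps]]$. Hence the above evaluations of $\Phi_1$ are exponential.

Setting $\eps=0$ in \eqref{E:flow}, the same induction shows that $V_s|_{\eps=0}\in\Q[s][[y_1,y_2]]$, and that its linear part in $y_1,y_2$ is independent of $s$. Each phase therefore has the form $W(\eta_1x^{n_1},\eta_2x^{n_2})$, with roots of unity $\eta_i$, positive integers $n_i$, and
\[
W=\rho_1y_1+\rho_2y_2+(\text{terms of higher degree})\in\Q[[y_1,y_2]],\qquad\rho_1,\rho_2>0.
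\]
If $n_1\neq n_2$, the first nonzero coefficient is $\rho_1\eta_1$ or $\rho_2\eta_2$. If $n_1=n_2$, it is $\rho_1\eta_1+\rho_2\eta_2$, unless this number vanishes. In that event $\eta_2=-\eta_1$, and every coefficient is a rational multiple of a power of $\eta_1$.
\end{proof}

\subsection{Proof of Theorem \ref{T:sums}}
Suppose that $f_{d,r}(x)=\sum_ix^{k_i}D_i(x)$ with standard $D_i$. Apart from the prefactors $C_i(q)$, all coefficients of $x$ on both sides are rational in $q$. Applying $\pr$ to these coefficients, we may assume that $C_i\in\C(q)$. Now multiply the coefficient of $x^N$ by $q^{-d\binom N2}$. On the right side $N=k_i+\alpha m+\beta n$, so each $D_i$ turns into another standard double series with a rational prefactor. By Lemma \ref{L:stair}, the left side turns into $H(x)$.

By \eqref{E:logH}, $H(x)$ is exponential at every root of unity $\eta$, with phase
\[
\frac1d\sum_{\substack{k\geq1\\ \eta^{dk}=1}}\frac{\pi_k(\eta)}{k^2}x^k.
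\]
By Lemmas \ref{L:indep} and \ref{L:phase}, its first nonzero coefficient is a two-term number. Put $y:=2\cos\left(\frac{2\pi r}d\right)$. Since $\frac dr\notin\{3,4,6\}$ and $0<r<\frac d2$, we have $y\notin\Z$. For $\eta=e^{2\pi i/d}$ the phase begins with $\frac{y+1}dx$, and for $\eta=e^{\pi i/d}$ it begins with $\frac{y-1}{4d}x^2$. Hence $1+y$ and $1-y$ are both two-term numbers. This contradicts Lemma \ref{L:twoterm}, and the proof is complete.

\section{Further questions}\label{S:questions}

The following problems are not settled by the arguments above.

\begin{enumerate}
\item Theorem \ref{T:sums} is proved for standard series and for Schur's triples $(r,d-r,d)$. Does it extend to sums of arbitrary double series \eqref{E:D}, and to all triples $(a,b,c)$ outside types I--III?

\item The series \eqref{E:D} has one $q$-factorial for each summation index. Are there further pairs $(d,r)$ for which a double series exists if more factorials, such as $(q;q)_{m+n}$, are admitted in the denominator?

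\item Lemma \ref{L:stair} applies to any number of residue classes, each with a weak or a strict gap condition. It would be interesting to determine the least number of summations for all of these families.
\end{enumerate}

\end{document}
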